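\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\proof}{\noindent\textsc{Proof: }}
\newcommand{\qed}{\ensuremath{\hspace{10pt}\square}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}
\sloppy

\title{\bf Inverses of L\'evy multipliers and elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{2020 {\it MS Classification}\/: 42B15, 35J47 (Primary), 60G51, 47A10 (Secondary).}

\begin{abstract}
We determine exactly when matrix-valued L\'evy multipliers and second order
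Riesz transforms can be inverted on $L^p$ with a bound independent of the
dimension, of the size of the matrices and of the L\'evy measure. The
exceptional sets are unions of ellipses with parameters $\sqrt{p^*-1}$ and
$p^*-1$, respectively. In particular, Hermitian systems with ellipticity
ratio $K$ satisfy a dimension-free Calder\'on--Zygmund inequality if and only
if $|1-2/p|<1/\sqrt K$.
\end{abstract}

\section{Introduction}

The Calder\'on--Zygmund inequality controls the second derivatives of a
function on $\Rd$ by its Laplacian. In terms of the Riesz transforms $R_j$ it
says that the multipliers $R_jR_k$, with symbols $-\xi_j\xi_k/|\xi|^2$, are
bounded on $L^p(\Rd)$ (\cite{stein}). Throughout the paper
$$
1<p<\infty\,,\qquad q=p/(p-1)\,,\qquad p^*=\max(p,q)\,.
$$
Burkholder's martingale inequalities \cite{burkholder} lead to bounds which do
not depend on $d$ (\cite{BW}, \cite{NV}). For instance,
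$\|2R_1R_2f\|_p\le(p^*-1)\|f\|_p$, and this is sharp (\cite{GMS}). Ba\~nuelos
and Bogdan \cite{BB} obtained the same bound $p^*-1$ for the symbols
\begin{equation}\label{eq:J}
M(\xi)=\frac{\int_\Rd(1-\cos\xi\cdot z)\,\phi(z)\,V(dz)}
{\int_\Rd(1-\cos\xi\cdot z)\,V(dz)}\,,
\end{equation}
where $V\ne0$ is any symmetric L\'evy measure, $\phi$ is even and
$|\phi|\le1$. Gaussian parts and nonsymmetric measures were added in
\cite{BBB}. Much of this work was motivated by Iwaniec's conjecture that the
Beurling--Ahlfors operator has norm $p^*-1$. The conjecture has recently been
proved in \cite{iwaniec-proof}, where an extension to forms is also announced.

In applications to equations it is often the inverse of a multiplier that has
to be estimated. Consider a system
$\mathcal{A}u=\sum A_{jk}\partial_j\partial_ku$ with constant $n\times n$
coefficients, whose symbol is Hermitian and satisfies the Legendre--Hadamard
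condition
\begin{equation}\label{eq:LH}
|\xi|^2I\le\sum_{j,k=1}^dA_{jk}\xi_j\xi_k\le K|\xi|^2I\,,\qquad\xi\in\Rd\,.
\end{equation}
We have $\|\Delta u\|_p\le C\|\mathcal{A}u\|_p$ for every $p$, but the constant
given by singular integrals depends on $d$. For a single equation a change of
variables removes this dependence. For a system one can use a Neumann series,
but even the best possible norm bound $p^*-1$ then reaches only the exponents
with $|1-2/p|<1/K$. The same problem arises for nonlocal systems with an
arbitrary L\'evy measure, where singular integrals are not available even in a
fixed dimension.

In this paper we find the exact range in which such inverses are uniformly
bounded. Let $W\subset\C$ be nonempty, compact and convex. Recall that the
numerical range of a matrix $T$ is the set $\{\la Ty,y\ra:|y|=1\}$. We consider
two classes of $n\times n$ matrix symbols on $\Rd$, with $d$ and $n$ arbitrary.
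The {\it jump class}\/ $\JJ(W)$ consists of the symbols (\ref{eq:J}) for which
the numerical range of every $\phi(z)$ lies in $W$. The {\it Gaussian class}\/
$\GG(W)$ consists of the symbols
\begin{equation}\label{eq:G}
M(\xi)=|\xi|^{-2}\sum_{j,k=1}^dM_{jk}\,\xi_j\xi_k
\end{equation}
for which the numerical range of every $M(\xi)$ lies in $W$. As in Iwaniec's
problem, the hypothesis here concerns the symbol alone, and no bound is assumed
for the tensor $(M_{jk})$.

We call a triple $(a,b,c)\in\C^3$ {\it inscribed}\/ if $c+a\zeta+b/\zeta\in W$
whenever $|\zeta|=1$. For $\rho\ge1$ we put
\begin{equation}\label{eq:W}
W_\rho=\{c+a\zeta+b/\zeta\;:\;(a,b,c)\mbox{ is inscribed},\
1\le|\zeta|\le\rho\}\,.
\end{equation}
Thus $W_\rho$ is the compact set obtained by enlarging confocally all the
ellipses contained in $W$. Since $a$ and $b$ can be interchanged, the condition
$1/\rho\le|\zeta|\le\rho$ gives the same set. If $W$ is the unit disc, then
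$W_\rho$ is the disc of radius $\rho$. If $W=[-1,1]$, then $W_\rho$ is the
filled Bernstein ellipse with foci $\pm1$ and semi-axes $(\rho\pm\rho^{-1})/2$.
We denote by $\|\cdot\|_{M_p}$ the norm of a Fourier multiplier on
$L^p(\Rd;\C^n)$.

\begin{theorem}\label{th:main}
For every $\lambda\in\C$ and $1<p<\infty$,
\begin{eqnarray}
\sup_{M\in\JJ(W)}\|(\lambda-M)^{-1}\|_{M_p}<\infty
&\Longleftrightarrow&\lambda\notin W_{\sqrt{p^*-1}}\,,\label{eq:mainJ}\\
\sup_{M\in\GG(W)}\|(\lambda-M)^{-1}\|_{M_p}<\infty
&\Longleftrightarrow&\lambda\notin W_{p^*-1}\,.\label{eq:mainG}
\end{eqnarray}
When the supremum in {\rm(\ref{eq:mainJ})} is infinite, it is already infinite
over $d=1$ and finitely supported $V$.
\end{theorem}

The main example is $W=[1,K]$ with $K>1$, and $\lambda=0$. Then
$0\notin W_\rho$ exactly when $\rho<(\sqrt K+1)/(\sqrt K-1)$. Let
$$
L_\phi u(x)=\frac12\int_\Rd\phi(z)\,[2u(x)-u(x+z)-u(x-z)]\,V(dz)\,,
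$$
and let $L$ be this operator with $\phi=I$.

\begin{corollary}\label{cor}
{\rm(a)} There is $C=C(p,K)$ such that $\|\Delta u\|_p\le C\|\mathcal{A}u\|_p$
for all $d$ and $n$, all systems {\rm(\ref{eq:LH})} and all Schwartz functions
$u$ if and only if
$$
\left|1-\frac2p\right|<\frac1{\sqrt K}\,.
$$
{\rm(b)} There is $C=C(p,K)$ such that $\|Lu\|_p\le C\|L_\phi u\|_p$ for all
$d$, $n$ and $V$, all Hermitian $\phi$ with $I\le\phi\le KI$ and all Schwartz
functions $u$ if and only if
$$
\left|1-\frac2p\right|<\frac{2\sqrt K}{K+1}\,.
$$
\end{corollary}

In particular, the Calder\'on--Zygmund theory of systems with constant
coefficients is dimension-free only in part of the range of $p$. Nothing
similar happens for martingales. The resolvent of the transform by $\phi$ is
the transform by $(\lambda-\phi)^{-1}$, which is bounded for all $p$ and all
$\lambda\notin W$. The ellipses appear in the passage from martingales to
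multipliers.

Our technique has several sources. The estimate of the resolvent uses the heat
flow method of Carbonaro and Dragi\v cevi\'c (\cite{CD1}, \cite{CD2}), with a
smooth variant of the Bellman function of Nazarov and Treil \cite{NT}. For
scalar equations with complex coefficients, \cite{CD2} derives dimension-free
bilinear estimates from a pointwise condition called $p$-ellipticity, and shows
by letting $d\to\infty$ that they can fail without it. The underlying notion of
$L^p$-dissipativity was studied for systems by Cialdea and Maz'ya \cite{CM},
and by Dindo\v s, Li and Pipher \cite{DLP}. Both numbers in
Corollary~\ref{cor} occur in that theory. The number $2\sqrt K/(K+1)$ is the
threshold of dissipativity for real symmetric ordinary differential systems
(\cite{CM}), and $1/\sqrt K$ appears in a sufficient condition of Cialdea and
Maz'ya for the Lam\'e system (see \cite{DLP}, where it is improved).
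Lemma~\ref{l:point} below is a pointwise condition of this kind.

In the Gaussian class no pointwise condition is available. We multiply the
function by imaginary powers of a weight, apply Plancherel's theorem, and
continue the resulting quadratic polynomial to a complex point. This device is
akin to Davies' exponential perturbation \cite{davies}, and it produces the
ellipses. Two constructions with tensor powers then show that no point of them
can be removed. We stress that the sets in Theorem~\ref{th:main} are exact, but
we do not find the best constants outside them. Nor do we settle the wider
question of whether all martingale inequalities pass to the Beurling--Ahlfors
operator, which is Morrey's problem in the plane.

All functions are Borel measurable. The inner product of $\C^n$ is linear in
the first variable, and $|\cdot|$ is the Euclidean norm, also for tensors.
Scalars are identified with multiples of $I$. The operator with symbol $M$ is
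denoted by $\M$. If $\lambda-M$ has no essentially bounded inverse, then its
resolvent is given infinite norm. The Sobolev spaces based on $L^2$ are denoted
by $H^k$. From now on, constants $C$ depend only on $p$, $W$ and $\lambda$.

Section~\ref{s:p} contains the proofs of Theorem~\ref{th:main} and
Corollary~\ref{cor}. In Section~\ref{s:m} we discuss functional calculus, the
scalar multipliers of \cite{BB}, and variable coefficients. None of the results
quoted above is used in the proofs.

\section{Proof of Theorem~\ref{th:main}}\label{s:p}

We begin with some reductions. In both classes the numerical range of $M(\xi)$
lies in $W$, and the constant symbols with values in $W$ belong to both
classes. Since $W_1=W$, this settles the case $p=2$. Our symbols are even, so
transposition of matrices interchanges the norms of $M_p$ and $M_q$. It also
preserves both classes. We may therefore assume that $p>2$, and we put
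$$
\ep=1-\frac2p\,,\qquad\kappa=p-1=\frac{1+\ep}{1-\ep}\,.
$$

In the jump case let $\Psi(\xi)$ be the denominator in (\ref{eq:J}). It is
positive almost everywhere. We write $\delta_zf(x)=f(x+z)-f(x)$ and
$$
\EE_M(f,g)=\frac12\int_\Rd\int_\Rd
\la\phi(z)\delta_zf(x),\delta_zg(x)\ra\,V(dz)\,dx\,.
$$
In the Gaussian case let $\Psi(\xi)=|\xi|^2$ and
$$
\EE_M(f,g)=\sum_{j,k}\int_\Rd\la M_{jk}\partial_jf,\partial_kg\ra\,dx\,.
$$
Let $\EE=\EE_I$. For $f,g\in H^1$ we have in both cases
\begin{equation}\label{eq:pl}
\EE_M(f,g)=(2\pi)^{-d}\int_\Rd\Psi\,\la M\hat f,\hat g\ra\,d\xi\,,
\qquad\mbox{hence}\qquad\EE_M(f,f)\in\EE(f,f)\,W\,.
\end{equation}

The sets $W_\rho$ enter through the following fact.

\begin{lemma}\label{l:poly}
Let $0<\sigma<1$, $\rho=(1+\sigma)/(1-\sigma)$ and $\lambda\notin W_\rho$.
There is $\omega\in\C$ with the following property. Let
$D(\tau)=D_0+D_1\tau+D_2\tau^2$ be nonnegative on $\R$, with
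$D_2\le\sigma^2D_0$. Let $m$ be a polynomial of degree at most two such that
$m(\tau)\in D(\tau)W$ for $\tau\in\R$. Then
\begin{equation}\label{eq:poly}
\Re\big[\omega\big(\lambda D(i)-m(i)\big)-D(i)\big]\ge D_0\,.
\end{equation}
\end{lemma}
\proof
If $D_0=0$, then $D=m=0$, so we may assume that $D_0=1$. Then
$D(\tau)=(1+\mu\tau)(1+\bar\mu\tau)$ with $|\mu|\le\sigma$, and $0<|D(i)|\le4$.
We claim that $m(i)/D(i)\in W_\rho$. If $\mu$ is real, then the boundedness of
$m/D$ on $\R$ forces $m/D$ to be a constant, which lies in $W$. Otherwise the
polynomials $D$, $(1+\mu\tau)^2$ and $(1+\bar\mu\tau)^2$ are linearly
independent, and so
$$
\frac{m(\tau)}{D(\tau)}=c+a\zeta(\tau)+\frac b{\zeta(\tau)}\,,\qquad
\mbox{where}\quad\zeta(\tau)=\frac{1+\mu\tau}{1+\bar\mu\tau}\,.
$$
Since $\zeta$ maps $\R\cup\{\infty\}$ onto the unit circle, $(a,b,c)$ is
inscribed. The claim follows because $1/\rho\le|\zeta(i)|\le\rho$.

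The admissible pairs $(D,m)$ with $D_0=1$ form a compact convex set, because
$W$ is compact and convex. Hence the numbers $\lambda D(i)-m(i)$ form a compact
convex subset of $\C$, and by the claim it does not contain $0$. We choose
$\omega$ so that $\Re\omega(\lambda D(i)-m(i))\ge5$ on this set.
\qed

We first prove the implications ``$\Leftarrow$''. We apply Lemma~\ref{l:poly}
with $\rho=\sqrt\kappa$ in the jump case, and with $\rho=\kappa$, that is
$\sigma=\ep$, in the Gaussian case. Put
$$
\Gamma=\omega(\lambda-M)-1\,,\qquad
\Lambda=\max_{\mu\in W}|\omega(\lambda-\mu)-1|\,.
$$
The symbol $\Gamma$ has the same form as $M$. In the jump case it corresponds
to $\gamma=\omega(\lambda-\phi)-1$, and $\|\gamma(z)\|\le2\Lambda$, since the
norm of a matrix is at most twice its numerical radius. Taking constant $D$ and
$m$ in (\ref{eq:poly}) we get
\begin{equation}\label{eq:acc}
\Re\la\Gamma(\xi)y,y\ra\ge|y|^2\,,\qquad y\in\C^n\,.
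\end{equation}

For a unit vector $e\in\C^n$ and $k\ge1$ let
$J_{e,k}\,y=y+(k-1)\Re\la y,e\ra\,e$. The derivative of the map
$\alpha\mapsto|\alpha|^{p-2}\alpha$ at $\alpha\ne0$ is
$|\alpha|^{p-2}J_{e,\kappa}$, where $e=\alpha/|\alpha|$.

\begin{lemma}\label{l:point}
In the jump case, $\Re\la\gamma(z)y,J_{e,k}\,y\ra\ge|y|^2$ for all $z$, $y$,
$e$ and $1\le k\le\kappa$.
\end{lemma}
\proof
Let $y_1=\Re\la y,e\ra e$, $y_2=y-y_1$, $s=\sqrt k$, and
$$
u=\frac{s+1}2(sy_1+y_2)\,,\qquad v=\frac{s-1}2(sy_1-y_2)\,.
$$
Then $u-v=sy$ and $u+v=J_{e,k}\,y$. Since $\Re\la y_1,y_2\ra=0$, we have
$|v|=\frac{s-1}{s+1}|u|\le\sigma|u|$ and $|u|^2\ge s|y|^2$. The polynomials
$$
D(\tau)=\la u+i\tau v,u+i\bar\tau v\ra\,,\qquad
m(\tau)=\la\phi(z)(u+i\tau v),u+i\bar\tau v\ra
$$
satisfy the assumptions of Lemma~\ref{l:poly}, and (\ref{eq:poly}) reads
$\Re\la\gamma(z)(u-v),u+v\ra\ge|u|^2$.
\qed

In the Gaussian case we have an integrated substitute.

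\begin{lemma}\label{l:twist}
In the Gaussian case let $f\in\bigcap_kH^k$. Then
\begin{equation}\label{eq:t1}
\Re\EE_\Gamma(f,|f|^{p-2}f)\ge\int|f|^{p-2}|\nabla f|^2\,dx\,.
\end{equation}
If $w>0$ is of class $C^1$, and $w$, $1/w$ and $\nabla w$ are bounded, then
\begin{equation}\label{eq:t2}
\Re\EE_\Gamma(f,wf)\ge\frac14\int w|\nabla f|^2\,dx
-C\int|f|^2\frac{|\nabla w|^2}w\,dx\,.
\end{equation}
\end{lemma}
\proof
For $w$ as in the statement let
$$
v_j=\tfrac12w^{-1/2}(\partial_jw)f\,,\qquad u_j=w^{1/2}\partial_jf+v_j\,,
$$
and define the polynomials
$$
D(\tau)=\sum_j\int\la u_j+i\tau v_j,u_j+i\bar\tau v_j\ra\,dx\,,\qquad
m(\tau)=\sum_{j,k}\int\la M_{jk}(u_j+i\tau v_j),u_k+i\bar\tau v_k\ra\,dx\,.
$$
For real $\tau$ the function $h=w^{(1+i\tau)/2}f$ is in $H^1$, and
$\partial_jh=w^{i\tau/2}(u_j+i\tau v_j)$. The unimodular factors cancel, so
$D(\tau)=\EE(h,h)$ and $m(\tau)=\EE_M(h,h)$. By (\ref{eq:pl}),
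$m(\tau)\in D(\tau)W$. Let $P=\omega(\lambda D-m)-D$. Since
$u_j-v_j=w^{1/2}\partial_jf$ and $u_j+v_j=w^{-1/2}\partial_j(wf)$, we have
$$
P(i)=\EE_\Gamma(f,wf)\,.
$$

Write $P=P_0+P_1\tau+P_2\tau^2$. By (\ref{eq:acc}), $\Re P_0\ge\|u\|_2^2$. We
also have $|P|\le\Lambda D$ on $\R$. Letting $\tau\to\infty$ gives
$|P_2|\le\Lambda\|v\|_2^2$. Estimating $P(\tau)-P(-\tau)$ and optimizing in
$\tau$ gives $|P_1|\le2\Lambda\|u\|_2\|v\|_2$. Therefore
$$
\Re P(i)\ge\tfrac12\|u\|_2^2-(2\Lambda^2+\Lambda)\|v\|_2^2
\ge\tfrac14\|u-v\|_2^2-C\|v\|_2^2\,,
$$
which is (\ref{eq:t2}).

Now take $w=(|f|^2+\eta^2)^{(p-2)/2}$ with $\eta>0$. At a given point write
$\partial_jf=y_1+y_2$, where $y_1\in\R f$ and $\Re\la y_2,f\ra=0$. Then
$$
v_j=w^{1/2}sy_1\,,\qquad u_j=w^{1/2}\big((1+s)y_1+y_2\big)\,,\qquad
s=\frac{p-2}2\,\frac{|f|^2}{|f|^2+\eta^2}\,.
$$
As $s/(1+s)\le\ep$, we get $|v_j|\le\ep|u_j|$. Thus Lemma~\ref{l:poly} applies,
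and
$$
\Re\EE_\Gamma(f,wf)\ge\|u\|_2^2\ge\int w|\nabla f|^2\,dx\,.
$$
We let $\eta\to0$ and obtain (\ref{eq:t1}) by dominated convergence.
\qed

From here the two cases are treated together. Fix $0<\eta\le1$. For
$\alpha,\beta\in\C^n$ let
$$
r=(|\beta|^2+\eta^2)^{1/2}\,,\qquad S=|\alpha|^p+r^q\,,\qquad
B=|\alpha|^2S^\ep\,.
$$
The function $B$ is of class $C^2$. Its real gradients in $\alpha$ and $\beta$
are $w\alpha$ and $\chi r^{q-2}\beta$, where
$$
w=2S^\ep+(p-2)|\alpha|^pS^{\ep-1}\,,\qquad\chi=q\ep|\alpha|^2S^{\ep-1}\,.
$$
A prime will denote the derivative in a direction $(\alpha',\beta')$. We put
$$
X=|\alpha|^{p/2-1}|\alpha'|\,,\qquad Y=r^{q/2-1}|\beta'|\,,\qquad
Z=S^{\ep/2}|\alpha'|\,.
$$
Clearly $X\le Z$. Since $q\ep=2-q$, we also have
\begin{equation}\label{eq:YZ}
|\alpha'|\,|\beta'|\le YZ\,.
\end{equation}
Moreover $|(|\alpha|^p)'|+|(r^q)'|\le CS^{1/2}(X+Y)$ and
$|\alpha|\le S^{1/p}=S^{(1-\ep)/2}$. It follows that
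\begin{equation}\label{eq:wchi}
|\alpha|\,|w'|\le CS^{\ep/2}(X+Y)\,,\qquad|\chi'|\le CS^{-1/2}(Y+Z)\,.
\end{equation}

Let $f,g\in\bigcap_kH^k$. For a function $\Theta(\alpha,\beta,\alpha',\beta')$
we define $[\Theta]$ to be
$$
\frac12\iint\!\int_0^1
\Theta(f+s\delta_zf,\,g+s\delta_zg,\,\delta_zf,\,\delta_zg)\,ds\,V(dz)\,dx
\quad\mbox{or}\quad\sum_j\int\Theta(f,g,\partial_jf,\partial_jg)\,dx\,,
$$
in the jump and the Gaussian case, respectively. If $H$ is a $C^1$ map with
$H(0,0)=0$, then $\EE(g,H(f,g))=[\la\beta',H'\ra]$. In the jump case we also
have $\EE_\Gamma(f,H(f,g))=[\la\gamma(z)\alpha',H'\ra]$. On the left-hand sides
in the next lemma, $w$, $\chi$ and $r$ are evaluated at $(f,g)$.

\begin{lemma}\label{l:four}
There is $C_1=C_1(p,W,\lambda)>0$ such that
\begin{eqnarray}
\Re\EE_\Gamma(f,|f|^{p-2}f)&\ge&[X^2]\,,\label{eq:e1}\\
\Re\EE_\Gamma(f,wf)&\ge&\tfrac12[Z^2]-C_1[X^2+Y^2]\,,\label{eq:e2}\\
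\Re\EE(g,r^{q-2}g)&\ge&(q-1)[Y^2]\,,\label{eq:e3}\\
\Re\EE(g,\chi r^{q-2}g)&\ge&-\tfrac14[Z^2]-C_1[Y^2]\,.\label{eq:e4}
\end{eqnarray}
\end{lemma}
\proof
In the Gaussian case (\ref{eq:e1}) is (\ref{eq:t1}), and (\ref{eq:e2}) follows
from (\ref{eq:t2}), (\ref{eq:wchi}) and $w\ge2S^\ep$. In the jump case
(\ref{eq:e1}) follows from Lemma~\ref{l:point} with $k=\kappa$. The same lemma
with $k=1$, together with (\ref{eq:wchi}), gives
$$
\Re\la\gamma\alpha',w\alpha'+w'\alpha\ra\ge2Z^2-CZ(X+Y)\,,
$$
which implies (\ref{eq:e2}). In both cases
$$
\Re\la\beta',(r^{q-2}\beta)'\ra
=r^{q-2}|\beta'|^2-(2-q)r^{q-4}(\Re\la\beta,\beta'\ra)^2\ge(q-1)Y^2\,,
$$
which proves (\ref{eq:e3}). Finally, $\chi\ge0$ and
$r^{q-1}|\beta'|\le S^{1/2}Y$. Hence by (\ref{eq:wchi}),
$$
\Re\la\beta',(\chi r^{q-2}\beta)'\ra\ge-|\chi'|\,r^{q-1}|\beta'|
\ge-CY(Y+Z)\,,
$$
and (\ref{eq:e4}) follows.
\qed

Define $C_2$ by $q(q-1)C_2=2C_1+1$, and let
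$$
Q(\alpha,\beta)=C_1|\alpha|^p+B(\alpha,\beta)+C_2(r^q-\eta^q)\ge0\,.
$$
Let $f$ and $g$ be Schwartz functions with $\|f\|_p=\|g\|_q=1$. For $t\ge0$
define $f_t$ and $g_t$ by
$$
\hat f_t=e^{-t\Psi\Gamma}\hat f\,,\qquad\hat g_t=e^{-t\Psi}\hat g\,.
$$
By (\ref{eq:acc}) the matrices $e^{-t\Psi\Gamma}$ are contractions. Since
$\Gamma$ is bounded and $\Psi$ grows at most quadratically, $f_t$ and $g_t$ are
$C^1$ functions of $t$ with values in each $H^k$. The function $Q$ is of class
$C^2$ and vanishes with its gradient at the origin. We may therefore
differentiate under the integral sign. By Lemma~\ref{l:four}, applied to
$(f_t,g_t)$, and by (\ref{eq:YZ}),
\begin{eqnarray*}
-\frac d{dt}\int Q(f_t,g_t)\,dx
&=&\Re\EE_\Gamma\big(f_t,(pC_1|f_t|^{p-2}+w)f_t\big)
+\Re\EE\big(g_t,(qC_2+\chi)r^{q-2}g_t\big)\\
&\ge&\tfrac14[Z^2]+[Y^2]\;\ge\;[YZ]\;\ge\;|\EE(f_t,g_t)|\,.
\end{eqnarray*}
We integrate in $t$ and let $\eta\to0$. We have $r^q-\eta^q\le|\beta|^q$, and
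$B$ decreases to a limit not exceeding $|\alpha|^p+|\beta|^q$. Thus
$$
\int_0^\infty|\EE(f_t,g_t)|\,dt\le C_1+C_2+2\,.
$$
On the other hand $\Gamma+1=\omega(\lambda-M)$, so by Fubini's theorem
$$
\int_0^\infty\EE(f_t,g_t)\,dt
=(2\pi)^{-d}\int\!\!\int_0^\infty
\Psi\,\la e^{-t\Psi(\Gamma+1)}\hat f,\hat g\ra\,dt\,d\xi
=\frac1\omega\int\la(\lambda-\M)^{-1}f,g\ra\,dx\,.
$$
Hence $\|(\lambda-M)^{-1}\|_{M_p}\le|\omega|(C_1+C_2+2)$. This proves the
implications ``$\Leftarrow$''.

\medskip
We turn to the converse. Constant symbols dispose of $\lambda\in W$, so let
$$
\lambda=c+a\zeta+b/\zeta\notin W\,,\qquad|\zeta|>1\,,
$$
where $(a,b,c)$ is inscribed. By convexity,
\begin{equation}\label{eq:fill}
c+a\mu+b\bar\mu\in W\qquad\mbox{for}\quad|\mu|\le1\,.
\end{equation}

\begin{lemma}\label{l:nJ}
If $|\zeta|\le\sqrt\kappa$, then there is no $C$ such that
$\|Lu\|_p\le C\|\lambda Lu-L_\phi u\|_p$ for all finitely supported $V$ on
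$\R$, all $\phi$ with numerical ranges in $W$, and all $u\in C_c^\infty$.
\end{lemma}
\proof
Let
$$
T_0=\begin{pmatrix}c&2a\\2b&c\end{pmatrix}\,,\qquad y=(1,\zeta)\,,\qquad
\tilde y=(1,1/\bar\zeta)\,.
$$
The numerical range of $T_0$ lies in $W$ by (\ref{eq:fill}). We have
$\la y,\tilde y\ra=2$ and $\la T_0y,\tilde y\ra=2\lambda$. The angle between
$y$ and $\tilde y$, as real vectors, has cosine
$2/(|\zeta|+|\zeta|^{-1})\ge2\sqrt\kappa/(1+\kappa)$. In the real plane spanned
by these vectors let $e$ be the unit vector at angle $\theta$ from $y$, towards
$\tilde y$. Then $J_{e,\kappa}\,y$ is at angle
$\theta-\arctan(\kappa^{-1}\tan\theta)$ from $y$. This angle is $0$ for
$\theta=0$, and its cosine is $2\sqrt\kappa/(1+\kappa)$ for
$\tan\theta=\sqrt\kappa$. We may therefore fix $e$ so that $J_{e,\kappa}\,y$ is
a positive multiple of $\tilde y$.

For small $s>0$ let $h(x)=e+sxy$, where $x\in\{-1,1\}$. Given a $2\times2$
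matrix $T$, we decompose
$$
sxTy=\ell(x)h(x)+h^\perp(x)\,,\qquad\ell(x)\in\C\,,\quad
\la h^\perp(x),h(x)\ra=0\,.
$$
Let $E_T$ be the mean of $\ell$ for the probability on $\{-1,1\}$ proportional
to $|h|^p$. As $s\to0$,
$$
E_T=\frac{\sum_x\la sxTy,|h(x)|^{p-2}h(x)\ra}{\sum_x|h(x)|^p}
=s^2\la Ty,J_{e,\kappa}\,y\ra+o(s^2)\,.
$$
By our choice of $e$,
\begin{equation}\label{eq:ratio}
E_{\lambda-T_0}/E_I\to0\qquad\mbox{as}\quad s\to0\,.
\end{equation}

On $\{-1,1\}^N$ let $F(x)=h(x_1)\otimes\cdots\otimes h(x_N)$, and
$$
F_T(x)=\sum_{j=1}^Nh(x_1)\otimes\cdots\otimes(sx_jTy)\otimes\cdots\otimes
h(x_N)\,,
$$
where the $j$-th factor is replaced. By orthogonality,
$$
|F_T|^2=|F|^2\Big(\Big|\sum_j\ell(x_j)\Big|^2
+\sum_j\frac{|h^\perp(x_j)|^2}{|h(x_j)|^2}\Big)\,.
$$
The coordinates are independent for the probability proportional to $|F|^p$.
The law of large numbers yields
\begin{equation}\label{eq:lln}
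\lim_{N\to\infty}\frac{\|F_T\|_p}{N\|F\|_p}=|E_T|\,.
\end{equation}

It remains to move this example to the line. Let $R$ be a large integer, and
$V=\frac14\sum_{j=1}^N(\delta_{R^{j-1}}+\delta_{-R^{j-1}})$, where $\delta$ now
denotes the Dirac measure. Let $\phi(\pm R^{j-1})$ act as $T_0$ on the $j$-th
factor of $(\C^2)^{\otimes N}$. Its numerical range lies in $W$. We fix
$0\ne\psi\in C_c^\infty(0,1)$ and put
$$
u(t)=\sum_{k\in\{1,\ldots,R-2\}^N}F\big((-1)^{k_1},\ldots,(-1)^{k_N}\big)\,
\psi\Big(t-\sum_jk_jR^{j-1}\Big)\,.
$$
The translates of $\psi$ indexed by $k\in\{0,\ldots,R-1\}^N$ have disjoint
supports. Apart from $O(R^{N-1})$ bounded boundary terms, $Lu$ and
$\lambda Lu-L_\phi u$ are given by the same sum with $F$ replaced by $F_I$ and
by $F_{\lambda-T_0}$. If $C$ existed, then letting $R\to\infty$ we would get
$\|F_I\|_p\le C\|F_{\lambda-T_0}\|_p$. This contradicts (\ref{eq:ratio}) and
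(\ref{eq:lln}).
\qed

In the Gaussian case the test functions are derivatives of
$G(x)=e^{-|x|^2/2}$. We denote by $\nabla^{2k}$ the tensor of all the
derivatives of order $2k$.

\begin{lemma}\label{l:gauss}
For fixed integers $j,k\ge0$, as $d\to\infty$,
$$
\Big\|d^{-j-k}\nabla^{2k}\Delta^jG
-(-q)^{-j}p^{-k}\Big(\frac x{|x|}\Big)^{\otimes2k}G\Big\|_p=o(\|G\|_p)\,.
$$
\end{lemma}
\proof
Let $s=|x|^2/d$. For a polynomial $P$ let $TP=-P+(2/d)\,dP/ds$. Then
$$
\nabla(P(s)G)=x\,(TP)(s)\,G\,,\qquad\Delta(P(s)G)=d\,(TP+sT^2P)(s)\,G\,.
$$
Hence $d^{-j}\Delta^jG=P(s)G$, where $P$ has degree $j$ and its coefficients
tend to those of $(s-1)^j$. The tensor $\nabla^{2k}(P(s)G)$ is a sum indexed by
the partial pairings of its $2k$ indices. A term with $l$ pairs is
$(T^{2k-l}P)(s)G$ times a product of $l$ Kronecker tensors and $2k-2l$ copies
of $x$. This product has norm $d^{l/2}|x|^{2k-2l}=d^{k-l/2}s^{k-l}$. For the
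probability proportional to $G^pdx$ the coordinates are independent Gaussian
variables with variance $1/p$, so $s\to1/p$ in every $L^r$ with $r<\infty$.
After division by $d^k$ only the term with $l=0$ survives. It has the stated
form because $1/p-1=-1/q$.
\qed

\begin{lemma}\label{l:nG}
If $|\zeta|\le\kappa$, then the supremum in {\rm(\ref{eq:mainG})} is infinite.
\end{lemma}
\proof
Suppose that it is finite. It is also finite for the exponent $2$, because
$\lambda\notin W$. By interpolation we may decrease $p$ and assume that
$|\zeta|=p-1$.

Let $N\ge1$. We take $\bigoplus_{k=0}^N(\C^d)^{\otimes2k}$ as $\C^n$. Let
$U(\xi)$ map each summand to the next by
$v\mapsto|\xi|^{-2}\,\xi\otimes\xi\otimes v$, and let it vanish on the last
one. This is a contraction. By (\ref{eq:fill}) the symbol
$$
M(\xi)=c+aU(\xi)^*+bU(\xi)
$$
belongs to $\GG(W)$. Let $u=(u_0,\ldots,u_N)$, where
$$
u_k=t^k\nabla^{2k}G\,,\qquad t=-\zeta q/d\,.
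$$
We note that $|t|=p/d$. For $0<k<N$,
\begin{equation}\label{eq:comp}
\big((\lambda-\M)\Delta u\big)_k=t^k\nabla^{2k}
\Big[a\big(\zeta\Delta G-t\Delta^2G\big)
+b\big(\zeta^{-1}\Delta G-t^{-1}G\big)\Big]\,.
\end{equation}
For $k=0$ the term with $t^{-1}G$ is absent, and for $k=N$ the term with
$t\Delta^2G$ is absent.

We divide by $d\,\|G\|_p$, let $d\to\infty$, and use Lemma~\ref{l:gauss}. Up to
errors tending to $0$ in $L^p$, each $\Delta u_k$ then has modulus
$G/(q\|G\|_p)$, and both differences in (\ref{eq:comp}) cancel. Only the
components $k=0$ and $k=N$ remain, and so
$$
\lim_{d\to\infty}\frac{\|(\lambda-\M)\Delta u\|_p}{\|\Delta u\|_p}
=\Big(\frac{|a\zeta|^2+|b/\zeta|^2}{N+1}\Big)^{1/2}\,.
$$
Since $N$ is arbitrary, we have a contradiction.
\qed

Lemmas~\ref{l:nJ} and \ref{l:nG} complete the proof of Theorem~\ref{th:main}.

To deduce Corollary~\ref{cor} we take $W=[1,K]$ and $\lambda=0$. For an
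inscribed triple, $c$ is real, $b=\bar a$ and $[c-2|a|,c+2|a|]\subset W$. Hence
$W_\rho$ is the filled ellipse with foci $1$ and $K$ and major semi-axis
$(K-1)(\rho+\rho^{-1})/4$. It omits $0$ if and only if
$\rho<(\sqrt K+1)/(\sqrt K-1)$. We substitute $\rho=p^*-1$ and
$\rho=\sqrt{p^*-1}$, and use
$$
p^*-1=\frac{1+|1-2/p|}{1-|1-2/p|}\,.
$$
This gives the two ranges. The inequality in (a) is equivalent to the
multiplier bound, because Laplacians of Schwartz functions are dense in
$L^2\cap L^p$. The same holds in (b) for finitely supported $V$, which suffices
for the necessity. Indeed, $L$ is then bounded on $L^2\cap L^p$, and it has
dense range there because $e^{-tL}\to0$ strongly as $t\to\infty$.
\qed

\section{Miscellanea}\label{s:m}

The growth of the dimension is essential in Lemma~\ref{l:nG}. For fixed $d$ the
Mikhlin theorem with values in a Hilbert space bounds the resolvents in
$\GG(W)$ for every $\lambda\notin W$. Lemma~\ref{l:nJ} shows that general
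L\'evy measures exhibit the behavior of high dimensions already on the line.

\begin{example}\label{ex:fc}
{\rm
Let $\rho=\sqrt{p^*-1}$ for the jump class and $\rho=p^*-1$ for the Gaussian
class. By the Neumann series, the bounds of Theorem~\ref{th:main} are locally
uniform in $\lambda\notin W_\rho$. If $h$ is holomorphic on an open set
$O\supset W_\rho$, then
\begin{equation}\label{eq:fc}
\max_{W_\rho}|h|\le\sup_M\|h(M)\|_{M_p}\le C(p,W,O)\sup_O|h|\,.
\end{equation}
The upper bound is Cauchy's formula. It shows in particular that the family of
all the symbols $M$ in the class is an element of the Banach algebra of bounded
families of multipliers. By Theorem~\ref{th:main} this element has spectrum
$W_\rho$, and the lower bound is the spectral mapping theorem. For the
Chebyshev polynomials $T_k$ we obtain
$$
\lim_{k\to\infty}\Big(\sup_{M\in\GG([-1,1])}\|T_k(M)\|_{M_p}\Big)^{1/k}
=p^*-1\,.
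$$
Thus Burkholder's constant is also an exact rate of growth.
}
\end{example}

\begin{example}
{\rm
Consider the scalar multipliers of \cite{BB}, that is, (\ref{eq:J}) with $n=1$
and $|\phi|\le1$. Their resolvents at $\lambda$ are uniformly bounded if and
only if $|\lambda|>r_p$, where $r_p=\sqrt{pq}/2$.

To see this we may assume that $p>2$, so that $r_p=(\kappa+1)/(2\sqrt\kappa)$.
With $y_1$ and $y_2$ as in Lemma~\ref{l:point}, we have
$$
2\sqrt k\,|y|\,|J_{e,k}\,y|\le k|y|^2+|J_{e,k}\,y|^2
=(k+1)(k|y_1|^2+|y_2|^2)=(k+1)\Re\la y,J_{e,k}\,y\ra\,.
$$
If $|\lambda|>r_p$, then the conclusion of Lemma~\ref{l:point} follows, with
$\omega$ a large positive multiple of $\bar\lambda$. The rest of the proof in
the jump case uses only this conclusion and the boundedness of $\gamma$.

If $|\lambda|\le r_p$, we take $e=1$, $y=1+i\sqrt\kappa$ and
$\nu=\la y,J_{e,\kappa}\,y\ra$. Then $|\nu|=r_p\Re\nu$. We repeat the
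construction of Lemma~\ref{l:nJ} with two kinds of scalar factors. For odd $j$
we use $y$ and $\phi=\lambda\Re\nu/\nu$, and for even $j$ we use $\bar y$ and
$\phi=\lambda\Re\nu/\bar\nu$. The mean in (\ref{eq:lln}) is replaced by the
average of the two means. This average is $s^2\Re\nu+o(s^2)$ for $L$ and
$o(s^2)$ for $\lambda L-L_\phi$, so there is no uniform bound.

As in Example~\ref{ex:fc} we conclude that
$$
\lim_{k\to\infty}\Big(\sup_{d,V,\phi}\|M^k\|_{M_p}\Big)^{1/k}
=\frac p{2\sqrt{p-1}}\,.
$$
Iterating the estimate of \cite{BB} gives only $p^*-1$.
}
\end{example}

\begin{example}
{\rm
The proof of Lemma~\ref{l:twist} uses translation invariance only through
(\ref{eq:pl}). Let $A_{jk}(x)$ be bounded measurable matrices on an open set
$\Omega$. Suppose that the corresponding form satisfies
$\|\nabla h\|_2^2\le\EE_A(h,h)\le K\|\nabla h\|_2^2$ on $H_0^1(\Omega)$. Then
the polynomial $m$ in that proof has real coefficients, and
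$\Re m(i)\ge\|u\|_2^2-K\|v\|_2^2$. For $p>2$, $K\ep^2\le1$ and
$f\in C_c^\infty(\Omega)$ we get
$$
\Re\EE_A(f,|f|^{p-2}f)\ge(1-K\ep^2)\int_\Omega|f|^{p-2}|\nabla f|^2\,dx\,.
$$
This is the type of inequality which \cite{DLP} derives from integral
$p$-ellipticity. Here it follows from the two-sided G{\aa}rding inequality
alone, and it shows directly where $1/\sqrt K$ comes from.
}
\end{example}

We do not know the best constants in Corollary~\ref{cor}, or the exact rate at
which they grow as $p$ approaches the critical exponents.

\begin{thebibliography}{99}

\bibitem{iwaniec-proof}
A.~Agazzi, K.~Astala, R.~Ba\~nuelos, et al.
Sharp higher integrability theory, Part I: The $L^p$-norm of the
Beurling--Ahlfors transform. arXiv:2609.28311, 2026.

\bibitem{BBB}
R.~Ba\~nuelos, A.~Bielaszewski, and K.~Bogdan.
Fourier multipliers for non-symmetric L\'evy processes.
{\em Banach Center Publ.}, 95:9--25, 2011.

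\bibitem{BB}
R.~Ba\~nuelos and K.~Bogdan.
L\'evy processes and Fourier multipliers.
{\em J. Funct. Anal.}, 250:197--213, 2007.

\bibitem{BW}
R.~Ba\~nuelos and G.~Wang.
Sharp inequalities for martingales with applications to the Beurling--Ahlfors
and Riesz transforms. {\em Duke Math. J.}, 80:575--600, 1995.

\bibitem{burkholder}
D.~L. Burkholder.
Boundary value problems and sharp inequalities for martingale transforms.
{\em Ann. Probab.}, 12:647--702, 1984.

\bibitem{CD1}
A.~Carbonaro and O.~Dragi\v cevi\'c.
Functional calculus for generators of symmetric contraction semigroups.
{\em Duke Math. J.}, 166:937--974, 2017.

\bibitem{CD2}
A.~Carbonaro and O.~Dragi\v cevi\'c.
Convexity of power functions and bilinear embedding for divergence-form
operators with complex coefficients. arXiv:1611.00653.

\bibitem{CM}
A.~Cialdea and V.~Maz'ya.
Criteria for the $L^p$-dissipativity of systems of second order differential
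equations. arXiv:math/0602382.

\bibitem{davies}
E.~B. Davies.
Explicit constants for Gaussian upper bounds on heat kernels.
{\em Amer. J. Math.}, 109:319--333, 1987.

\bibitem{DLP}
M.~Dindo\v s, J.~Li, and J.~Pipher.
The $p$-ellipticity condition for second order elliptic systems and
applications to the Lam\'e and homogenization problems. arXiv:2007.13190.

\bibitem{GMS}
S.~Geiss, S.~Montgomery-Smith, and E.~Saksman.
On singular integral and martingale transforms.
{\em Trans. Amer. Math. Soc.}, 362:553--575, 2010.

\bibitem{NT}
F.~Nazarov and S.~Treil.
The hunt for a Bellman function.
{\em Algebra i Analiz}, 8(5):32--162, 1996.

\bibitem{NV}
F.~Nazarov and A.~Volberg.
Heat extension of the Beurling operator and estimates for its norm.
{\em St. Petersburg Math. J.}, 15:563--573, 2004.

\bibitem{stein}
E.~M. Stein.
{\em Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

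\end{thebibliography}

\end{document}
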